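\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\ct}{\widetilde{c}}
\newcommand{\Uset}{\mathcal{U}_{f,\mathbf{\Gamma}}}
\newcommand{\Cset}{\mathcal{C}_{n,R,f,\mathbf{\Gamma}}}

\begin{document}

\title{A Short Proof of the Coding Theorem for Gaussian Channels with
Multifaceted Power Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahmood and Wagner determined the limiting minimum error probability of the
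Gaussian channel, at rates within order $1/\sqrt{n}$ of capacity, when finitely
many expectations of functions of the codeword power are constrained. We give a
short, self-contained proof of their theorem. The encoder rescales an i.i.d.\
Gaussian codeword to the desired power, while the decoder works with the
unscaled codebook. This mismatch costs a bounded number of nats on average and
removes the need to estimate any output density. Achievability and converse
then follow from the same application of the central limit theorem, and the
bound on the number of power levels follows from finite-dimensional convexity.
The proof uses neither the growth condition nor the semicontinuity condition of
the original theorem, so the formula holds for all nonnegative Borel constraint
functions.
\end{abstract}

\begin{IEEEkeywords}
Gaussian channels, power constraint, random coding, second-order coding rate,
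threshold decoding.
\end{IEEEkeywords}

\section{Introduction}

Consider the additive white Gaussian noise (AWGN) channel with noise variance
$N$, and suppose that every codeword has power at most $\Gamma$. At blocklength
$n$ and rate $C(\Gamma)+r/\sqrt{n}$, the smallest average error probability
converges to \cite{hayashi}, \cite{ppv}
\begin{align}
  \Phi\left(\frac{r}{\sqrt{V(\Gamma)}}\right), \label{classical}
\end{align}
where $\Phi$ is the standard normal distribution function and
\begin{align}
  C(\Gamma)=\frac12\log\left(1+\frac{\Gamma}{N}\right), \qquad
  V(\Gamma)=\frac{\Gamma^2+2\Gamma N}{2(\Gamma+N)^2} \label{CV}
\end{align}
are the capacity and the dispersion. The limit changes when the power of the
transmitted codeword may fluctuate. If only its mean is constrained, the strong
converse fails \cite[Thm.~77]{thesis}, \cite{yang}. If its mean and variance
are constrained, then (\ref{classical}) is replaced by the value of a scalar
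moment problem \cite{mw-dmc}, \cite{mw-awgn}.

Mahmood and Wagner \cite{mw} placed these models in a common framework. They
measure the power of $\bx\in\R^n$ by its normalized deviation
\begin{align}
  \ct(\bx):=\frac{\|\bx\|^2-n\Gamma}{\sqrt{n}}
\end{align}
and require the channel input $\bX$ to satisfy
\begin{align}
  \E[\ct(\bX)]\le 0, \qquad
  \E[f_i(\ct(\bX))]\le\Gamma_i \quad (i=1,\ldots,k). \label{constraints}
\end{align}
Their main theorem expresses the limiting error probability as an infimum over
distributions on $\R$ with at most $k+2$ atoms. It assumes that every $f_i$ is
lower semicontinuous, and that some $f_i$ is eventually nondecreasing and tends
to infinity.

The converse in \cite{mw} combines the Berry--Esseen theorem, Prokhorov
compactness, Bauer's principle, a description of the extreme points of moment
sets \cite{winkler}, and a three-region estimate of the power distribution. The
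achievability proof draws codewords from a mixture of spheres. It then compares
the output density of each sphere with Gaussian densities of slightly different
variances, using a uniform asymptotic expansion of Bessel functions. Such
density comparisons are a familiar step for spherical codes
\cite[(425)]{ppv}, \cite[Prop.~2]{mjl}, \cite{mw-awgn}. For
classical--quantum channels with mean and variance constraints, Mahmood, Wagner
and Wilde \cite{mww} avoid the mixture by announcing the cost level in a
header. That approach still needs a second-order optimal code at each level.

The proof given here rests on three observations.
\begin{itemize}
\item The decoder need not test the vectors that are transmitted. Let it test an
i.i.d.\ Gaussian codebook, whose average output density is exactly Gaussian, and
let the encoder rescale the chosen codeword to the required norm. Rescaling
moves the codeword by a distance of order one, which is invisible at the scale
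$\sqrt{n}$.
\item The normal approximation to the information density is uniform over
\emph{all} inputs in $\R^n$. One lemma therefore serves both halves of the
theorem, and no growth condition is needed.
\item No minimizer has to be found. It is enough to replace the power
distribution of a given code by one with $k+2$ atoms that is no worse, and this
needs no continuity of the $f_i$.
\end{itemize}

The theorem is due to Mahmood and Wagner, and most of our tools are classical.
Threshold decoding is Shannon's \cite{shannon}. The one-shot converse is the
Verd\'u--Han bound \cite{vh} with an auxiliary output distribution \cite{hn}.
The use of rotational symmetry in the normal approximation follows \cite{ppv}.
Yang, Caire, Durisi and Polyanskiy \cite{yang} average a conditional normal
approximation over the power distribution, and they use a single codebook
followed by a power controller, an architecture that appears in \cite{caire}.
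The reduction to finitely many atoms is the Carath\'eodory--Richter argument
\cite{richter}, \cite{bt}. What we add is the pairing of a rescaling encoder
with a decoder for the unscaled codebook, which we have not seen used for this
purpose, and the removal of the two hypotheses on $f$. Everything is proved
below, apart from the central limit theorem, Slutsky's theorem and the
separating hyperplane theorem in $\R^d$.

Section~\ref{sec:main} states and discusses the theorem, and
Section~\ref{sec:prelim} records two lemmas whose proofs are in the appendices.
Sections~\ref{sec:converse} and~\ref{sec:ach} prove the lower and upper bounds,
and Section~\ref{sec:conclusion} concludes.

\section{Formulation and Result Statement}
\label{sec:main}

Logarithms are natural. The channel output is $\bY=\bX+\bZ$, where
$\bZ\sim\mathcal{N}(\mathbf{0},N\mathbf{I}_n)$ is independent of $\bX$ and
$N>0$. We write $W(\by|\bx)$ for the corresponding conditional density. Fix an
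integer $k\ge0$, Borel functions $f=(f_1,\ldots,f_k)$ from $\R$ to $[0,\infty)$,
and $\mathbf{\Gamma}=(\Gamma,\Gamma_1,\ldots,\Gamma_k)\in
(0,\infty)\times[0,\infty)^k$. We abbreviate $C=C(\Gamma)$, $V=V(\Gamma)$ and
$C'=C'(\Gamma)=1/(2(\Gamma+N))$.

\begin{definition}
An $(n,R)$ code has $L=\lceil e^{nR}\rceil$ equally likely messages, an encoder
that maps messages to $\R^n$, and a decoder that maps $\R^n$ to messages. Both
maps may depend on a random seed that is independent of the message and the
noise. The class $\Cset$ consists of the $(n,R)$ codes whose channel input
satisfies (\ref{constraints}), with expectations taken over the message and the
seed. The average error probability of a code $\mathscr{C}$ is denoted by
$\epsilon(\mathscr{C})$.
\end{definition}

Randomized codes are also the setting of \cite{mw}. Our converse allows the
seed to be shared, whereas the codes we construct have a deterministic decoder.
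The theorem therefore holds whether the encoder's randomness is private or known
to the decoder.

\begin{definition}
The set $\Uset$ consists of the distributions of integrable real random
variables $U$ with $\E[U]\le0$ and $\E[f_i(U)]\le\Gamma_i$ for $i=1,\ldots,k$.
For a fixed $r\in\R$, let
\begin{align}
  \phi(u):=\Phi\left(\frac{r-C'u}{\sqrt{V}}\right), \qquad
  \epsilon^*:=\inf_{\substack{P_U\in\Uset\\ |\mathrm{supp}(P_U)|\le k+2}}
  \E_{P_U}[\phi(U)]. \label{epsstar}
\end{align}
An infimum over the empty set is $+\infty$.
\end{definition}

\begin{theorem}
\label{thm}
For every $r\in\R$, with $R=C+r/\sqrt{n}$,
\begin{align}
  \lim_{n\to\infty}\ \inf_{\mathscr{C}\in\Cset}\epsilon(\mathscr{C})
  =\epsilon^*. \label{main}
\end{align}
\end{theorem}

Propositions~\ref{prop:conv} and~\ref{prop:ach} below together prove
Theorem~\ref{thm}.

\subsection{Discussion}

Theorem~\ref{thm} is \cite[Thm.~1]{mw} with Conditions~1 and~2 of that paper
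reduced to Borel measurability. In particular, it contains the special cases
treated there. For example, $k=1$, $f_1(u)=\max\{u,0\}$ and $\Gamma_1=0$ give
(\ref{classical}). The optimal $U$ is then identically zero, and our code is
deterministic.

Two constraints that violate the growth condition, and that \cite{mw} approaches
through limits, are now covered directly. The first is the expectation-only
constraint $k=0$. Placing mass $1-1/a$ at $a$ and mass $1/a$ at $-a^2$, and
letting $a\to\infty$, shows that $\epsilon^*=0$.

The second is the excess cost probability constraint
$\Prob(\ct(\bX)>\gamma)\le\delta$ with $0<\delta<1$. Here $k=1$, $f_1$ is the
indicator of $(\gamma,\infty)$, $\Gamma_1=\delta$, and
\begin{align}
  \epsilon^*=(1-\delta)\,\phi(\gamma). \label{excess}
\end{align}
Indeed, $\phi$ is decreasing, so every feasible $U$ has
$\E[\phi(U)]\ge\phi(\gamma)\Prob(U\le\gamma)\ge(1-\delta)\phi(\gamma)$. The
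distribution with masses $\delta$, $1-\delta-1/a$ and $1/a$ at $a$, $\gamma$ and
$-a^3$, respectively, is feasible for large $a$ and approaches this bound. The
value (\ref{excess}) appears in \cite{mw} as the limit of a family of
approximating problems. Theorem~\ref{thm} shows that it is the limiting error
probability under the constraint itself.

\section{Preliminaries to the Proof}
\label{sec:prelim}

From now on, $r$ is fixed and $R=C+r/\sqrt{n}$. Let $q$ be the density of
$\mathcal{N}(\mathbf{0},(\Gamma+N)\mathbf{I}_n)$, and define the information
density
\begin{align}
  \imath(\bx;\by):=\log\frac{W(\by|\bx)}{q(\by)}
  =nC+C'\|\by\|^2-\frac{\|\by-\bx\|^2}{2N}. \label{idens}
\end{align}
The first lemma is the only normal approximation we need.

\begin{lemma}
\label{lem:clt}
For every real sequence $b_n=o(\sqrt{n})$,
\begin{align}
  \Prob\big(\imath(\bX;\bX+\bZ)\le nR+b_n\big)=\E[\phi(\ct(\bX))]+o(1),
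  \label{clt}
\end{align}
uniformly over all random vectors $\bX\in\R^n$ that are independent of $\bZ$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

The second lemma accounts for the number $k+2$.

\begin{lemma}
\label{lem:atoms}
If $P_U\in\Uset$, then $\E_{P_U}[\phi(U)]\ge\epsilon^*$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:atoms}.
\end{IEEEproof}

\section{Converse}
\label{sec:converse}

We begin with the one-shot bound of \cite{vh}, \cite{hn}, and include its proof.

\begin{lemma}
\label{lem:vh}
For every $(n,R)$ code $\mathscr{C}$ and every $\tau\in\R$,
\begin{align}
  \epsilon(\mathscr{C})\ge\Prob\big(\imath(\bX;\bY)\le\tau\big)-e^{\tau-nR}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on the seed. This fixes the codewords $\bx_m$ and the decoding regions
$\mathcal{D}_m$, which partition $\R^n$. Since $W(\by|\bx_m)\le e^\tau q(\by)$
whenever $\imath(\bx_m;\by)\le\tau$, the probability that decoding is correct
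and $\imath(\bX;\bY)\le\tau$ is at most
\begin{align*}
  \frac1L\sum_{m=1}^L\int_{\mathcal{D}_m}e^\tau q(\by)\,d\by
  =\frac{e^\tau}{L}\le e^{\tau-nR}.
\end{align*}
Averaging over the seed gives
$\Prob(\imath(\bX;\bY)\le\tau)\le\epsilon(\mathscr{C})+e^{\tau-nR}$.
\end{IEEEproof}

\begin{proposition}
\label{prop:conv}
Under the hypotheses of Theorem~\ref{thm},
\begin{align*}
  \liminf_{n\to\infty}\ \inf_{\mathscr{C}\in\Cset}\epsilon(\mathscr{C})
  \ge\epsilon^*.
\end{align*}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:conv}}

Let $\mathscr{C}\in\Cset$ have channel input $\bX$, and put $U=\ct(\bX)$. This
variable is bounded below and satisfies (\ref{constraints}), so it is integrable
and $P_U\in\Uset$. Apply Lemma~\ref{lem:vh} with $\tau=nR-n^{1/4}$, then
Lemma~\ref{lem:clt}, and then Lemma~\ref{lem:atoms}:
\begin{align*}
  \epsilon(\mathscr{C})
  \ge\Prob\big(\imath(\bX;\bY)\le nR-n^{1/4}\big)-e^{-n^{1/4}}
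  =\E[\phi(U)]+o(1)\ge\epsilon^*+o(1).
\end{align*}
The $o(1)$ term is uniform in $\mathscr{C}$, which proves the proposition.
\hfill$\blacksquare$

\section{Achievability}
\label{sec:ach}

For a Gaussian codeword, Shannon's false-alarm bound \cite{shannon} holds with
the same density $q$ that was used in the converse.

\begin{lemma}
\label{lem:fa}
If $\bG\sim\mathcal{N}(\mathbf{0},\Gamma\mathbf{I}_n)$, then
$\Prob(\imath(\bG;\by)>\tau)\le e^{-\tau}$ for all $\by\in\R^n$ and
$\tau\in\R$.
\end{lemma}
\begin{IEEEproof}
We have $\E[W(\by|\bG)]=q(\by)$, that is, $\E[e^{\imath(\bG;\by)}]=1$. Now apply
Markov's inequality.
\end{IEEEproof}

\begin{proposition}
\label{prop:ach}
Under the hypotheses of Theorem~\ref{thm},
\begin{align*}
  \limsup_{n\to\infty}\ \inf_{\mathscr{C}\in\Cset}\epsilon(\mathscr{C})
  \le\epsilon^*.
\end{align*}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:ach}}

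Fix a finitely supported $P_U\in\Uset$. Take $n$ so large that
$n\Gamma+\sqrt{n}\,u>0$ at each of its atoms $u$, and set $\tau=nR+n^{1/4}$.

\textbf{Achievability Scheme:} Draw $\bG_1,\ldots,\bG_L$ independently from
$\mathcal{N}(\mathbf{0},\Gamma\mathbf{I}_n)$. To send message $m$, the encoder
privately draws $U\sim P_U$ and transmits
\begin{align*}
  \bX=\sqrt{n\Gamma+\sqrt{n}\,U}\ \frac{\bG_m}{\|\bG_m\|}.
\end{align*}
The decoder outputs the smallest $m'$ with $\imath(\bG_{m'};\bY)>\tau$, or $1$
if there is none. Since $\ct(\bX)=U$, every realization of the codebook with no
zero codeword gives a code in $\Cset$.

\textbf{Analysis:} Let $\bar\epsilon$ be the error probability averaged over the
codebook, and write $\bG$ for the codeword of the message sent. The other
$L-1\le e^{nR}$ codewords are independent of $\bY$, so Lemma~\ref{lem:fa} and
the union bound give
\begin{align}
  \bar\epsilon\le\Prob\big(\imath(\bG;\bY)\le\tau\big)+e^{-n^{1/4}}.
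  \label{union}
\end{align}
It remains to replace $\bG$ by $\bX$ in (\ref{union}). Let $\bT=\bG/\|\bG\|$ and
$D=\|\bX\|-\|\bG\|$, so that $\bY-\bG=\bZ+D\bT$. By (\ref{idens}),
\begin{align}
  \imath(\bX;\bY)-\imath(\bG;\bY)
  =\frac{\|\bZ+D\bT\|^2-\|\bZ\|^2}{2N}
  =\frac{D^2+2D\langle\bT,\bZ\rangle}{2N}
  \le\frac{2D^2+\langle\bT,\bZ\rangle^2}{2N}=:\Delta. \label{mismatch}
\end{align}
The unit vector $\bT$ is independent of $\bZ$, so
$\E[\langle\bT,\bZ\rangle^2]=N$. The inequality
$|\sqrt{a}-\sqrt{n\Gamma}|\le|a-n\Gamma|/\sqrt{n\Gamma}$, applied to
$a=\|\bX\|^2$ and $a=\|\bG\|^2$, gives
$|D|\le(|U|+|\ct(\bG)|)/\sqrt{\Gamma}$. Moreover,
$\E[\ct(\bG)^2]=\operatorname{Var}(\|\bG\|^2)/n=2\Gamma^2$. Hence
\begin{align*}
  \E[\Delta]\le K:=\frac{2\E[U^2]+4\Gamma^2}{\Gamma N}+\frac12,
\end{align*}
and $K$ does not depend on $n$. Markov's inequality gives
$\Prob(\Delta>n^{1/4})\le Kn^{-1/4}$. Combining this with (\ref{union}),
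(\ref{mismatch}) and Lemma~\ref{lem:clt}, we get
\begin{align*}
  \bar\epsilon
  \le\Prob\big(\imath(\bX;\bY)\le nR+2n^{1/4}\big)+Kn^{-1/4}+e^{-n^{1/4}}
  =\E[\phi(U)]+o(1).
\end{align*}
Some realization of the codebook with no zero codeword has error probability at
most $\bar\epsilon$. Letting $n\to\infty$ and then taking the infimum over $P_U$
proves the proposition. \hfill$\blacksquare$

\begin{remark}
Rescaling changes the term $C'\|\bY\|^2$ in (\ref{idens}) by order $\sqrt{n}$,
which is how the power distribution enters (\ref{main}). That term is common to
$\imath(\bX;\bY)$ and $\imath(\bG;\bY)$ and cancels in (\ref{mismatch}). Only
the distance $|D|$ and one coordinate of the noise remain.
\end{remark}

\section{Concluding Remarks}
\label{sec:conclusion}

Both halves of Theorem~\ref{thm} come down to the probability that
$\imath(\bX;\bY)$ falls below $nR+o(\sqrt{n})$, and this probability depends on
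the input only through the distribution of $\ct(\bX)$. The functions $f_i$ serve
only to specify which of these distributions are allowed. The codebook ensemble
and the decoding rule do not depend on them, so changing the constraints only
changes the distribution of the encoder's scalar gain.

Like the original theorem, Theorem~\ref{thm} gives no rate of convergence and
does not assert that the infimum in (\ref{epsstar}) is attained.

\appendices

\section{Proof of Lemma~\ref{lem:clt}}
\label{app:clt}

By conditioning on $\bX$, it suffices to prove (\ref{clt}) uniformly over
deterministic inputs $\bx$. Since $1/(2N)=C'(1+\Gamma/N)$, equation
(\ref{idens}) gives
\begin{align*}
  \imath(\bx;\bx+\bZ)-nC
  =C'\left(\|\bx\|^2+2\langle\bx,\bZ\rangle-\frac{\Gamma}{N}\|\bZ\|^2\right).
\end{align*}
The distribution of $\bZ$ is rotation invariant, so we may take
$\bx=(\sqrt{s},\ldots,\sqrt{s})$, where $s=\Gamma+u/\sqrt{n}$ and $u=\ct(\bx)$.
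Using $\sqrt{s}-\sqrt{\Gamma}=u/\big(\sqrt{n}(\sqrt{s}+\sqrt{\Gamma})\big)$, we
obtain the identity
\begin{align}
  \frac{\imath(\bx;\bx+\bZ)-nC}{\sqrt{n}}=T_n+C'u\,(1+\eta_n), \label{decomp}
\end{align}
where
\begin{align*}
  T_n:=\frac{C'}{\sqrt{n}}\sum_{j=1}^n
  \left[2\sqrt{\Gamma}\,Z_j-\Gamma\left(\frac{Z_j^2}{N}-1\right)\right],
  \qquad
  \eta_n:=\frac{2}{\sqrt{s}+\sqrt{\Gamma}}\cdot\frac1n\sum_{j=1}^nZ_j.
\end{align*}
The variable $T_n$ does not depend on $\bx$. Its summands are i.i.d.\ with mean
zero, and $(C')^2(4\Gamma N+2\Gamma^2)=V$, so $T_n$ converges in distribution to
$\mathcal{N}(0,V)$. Also, $\E[\eta_n^2]\le4N/(n\Gamma)$ for every $\bx$.

Suppose the convergence in (\ref{clt}) is not uniform. Then, along a
subsequence, there are inputs $\bx_n$ for which, with $u_n=\ct(\bx_n)$, the
difference
\begin{align}
  \Prob\left(T_n+C'u_n(1+\eta_n)-\frac{b_n}{\sqrt{n}}\le r\right)-\phi(u_n)
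  \label{gap}
\end{align}
stays bounded away from zero. Passing to a further subsequence, we may assume
that $u_n\to u_\infty\in[-\infty,\infty]$. If $u_\infty$ is finite, then by
Slutsky's theorem the random variable in (\ref{gap}) converges in distribution
to $\mathcal{N}(C'u_\infty,V)$, and both terms of (\ref{gap}) tend to
$\phi(u_\infty)$. If $u_\infty=+\infty$, that variable tends to $+\infty$ in
probability, and both terms tend to $0$. If $u_\infty=-\infty$, it tends to
$-\infty$ in probability, and both terms tend to $1$. Each case is a
contradiction. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:atoms}}
\label{app:atoms}

We first recall why an integrable random vector $H$ in a finite-dimensional
space that lies almost surely in a convex set $\mathcal{K}$ has
$\E[H]\in\mathcal{K}$. Translate so that $\E[H]=0$ and use induction on the
dimension, the case of dimension zero being trivial. If $0\notin\mathcal{K}$,
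then some nonzero linear functional $\ell$ is nonnegative on $\mathcal{K}$.
Since $\E[\ell(H)]=0$, the vector $H$ lies almost surely in
$\mathcal{K}\cap\ker\ell$. The induction hypothesis then gives
$0\in\mathcal{K}$, a contradiction.

Apply this to $H=h(U)$, where $h(u)=(u,f_1(u),\ldots,f_k(u),\phi(u))$ and
$\mathcal{K}$ is the convex hull of $h(\R)$. We obtain finitely many points
$u_1,\ldots,u_J$ and positive probabilities $p_1,\ldots,p_J$ with
$\sum_jp_jh(u_j)=\E[h(U)]$. If $J>k+2$, the $k+2$ linear equations
\begin{align*}
  \sum_ja_j=0,\qquad\sum_ja_ju_j=0,\qquad
  \sum_ja_jf_i(u_j)=0\quad(i=1,\ldots,k)
\end{align*}
have a nonzero solution $(a_j)$. Choose its sign so that
$\sum_ja_j\phi(u_j)\le0$. Some $a_j$ is negative, so we can replace $p_j$ by
$p_j+ta_j$ with $t=\min\{p_j/|a_j|:a_j<0\}$. This removes an atom, preserves the
total mass and the means of $U$ and of each $f_i(U)$, and does not increase the
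mean of $\phi(U)$. Repeating the step yields a distribution in $\Uset$ with at
most $k+2$ atoms under which $\phi$ has mean at most $\E_{P_U}[\phi(U)]$. That
mean is at least $\epsilon^*$ by (\ref{epsstar}). \hfill$\blacksquare$

\end{document}
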